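\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{Partial Secrecy with Quantum Ciphertexts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An eavesdropper captures a ciphertext and guesses the plaintext one symbol at a time, learning each symbol after guessing it. For fair bits and a classical ciphertext, forcing a fraction $D$ of wrong guesses costs $2D$ bits of key per symbol. We determine the exact cost when the ciphertext is a quantum state and the eavesdropper has unlimited computation and quantum memory. With $\eta=(2-\sqrt3)/4\approx 0.067$, the optimal key rate is the binary divergence $d(D\|\eta)$ for $\eta\le D\le 1/2$, and it is zero for $D\le\eta$. Thus a key of vanishing rate forces errors on a constant fraction of the bits, although the whole past is disclosed.

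For any memoryless source with min-entropy at least $m\ge16$ bits per symbol, a key of vanishing rate limits the fraction of correct guesses to $4(\log m)/m$. Our ciphers use the disturbance caused by the eavesdropper's own guesses to replace the key that disclosure exposes. The converse rests on a new entropy inequality for a noisy version of the pretty good measurement.
\end{abstract}

\section{Introduction}

Secrecy against an opponent with unlimited resources is expensive. Shannon \cite{Shannon} proved that perfect secrecy consumes a bit of key for every bit of plaintext entropy. Much of the later theory lowers this price by restricting the opponent, who may be given a noisier channel \cite{Wyner}, limited access to a public random string \cite{Maurer}, or limited computing power.

Cuff \cite{Cuff} asked what a short key can buy when the opponent is not restricted. His eavesdropper holds the ciphertext, acts on each plaintext symbol in turn, and then sees that symbol. He characterized the distortion that can be forced at each key rate. For fair bits, each bit of key buys half a wrong guess. Whatever the source, a key of vanishing rate buys nothing.

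Quantum ciphertexts are known to evade Shannon's bound if the opponent must measure before learning anything else \cite{DHLST,FHS}. These guarantees do not cover an opponent who stores the ciphertext and gradually learns the plaintext, which is exactly what Cuff's eavesdropper does. One might therefore expect the classical price to return.

We show that it does not, and for fair bits we find the exact price. The key rate needed is strictly below the classical one at every distortion in $(0,1/2)$, and it is zero up to a distortion of about $6.7\%$. For sources with large min-entropy, a key of vanishing rate forces nearly the distortion of a one-time pad. No computational or storage assumption is made, and the cipher is a single transmission with no feedback.

\section{Partial Secrecy and Quantum Ciphers}

Yamamoto \cite{Yamamoto} proposed to measure the secrecy of a cipher by the distortion of an eavesdropper. Without disclosure of the past this criterion is fragile, since a negligible key already forces the largest possible distortion. Cuff \cite{Cuff} introduced causal disclosure to repair it. Schieler and Cuff \cite{SC} extended the theory to lossy reconstruction and noisy disclosure, and showed that equivocation is a special case. Their converses, like Cuff's, rest on one accounting principle: the eavesdropper's uncertainties about successive disclosed symbols are paid for by the key, and by nothing else.

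The main quantum method for shortening keys is information locking, discovered by DiVincenzo et al.\ \cite{DHLST}. In its strongest form, due to Fawzi, Hayden and Sen \cite{FHS}, a very short key makes every measurement of the ciphertext nearly useless. K\"onig et al.\ \cite{KRBM} showed that such guarantees can collapse when the eavesdropper learns some plaintext before measuring. The known remedies lengthen the key in proportion to the leakage \cite{LWL} or limit the lifetime of the eavesdropper's quantum memory \cite{LL}. In our setting all of the plaintext leaks and the memory is perfect.

Key recycling \cite{DPS,FS} is closer in spirit to our construction. There the receiver verifies that a ciphertext was not disturbed, reports this to the sender, and the key is used again. Our cipher works in the opposite case. It recovers key \emph{because} the ciphertext is disturbed, and nobody has to detect the disturbance.

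The effect we use is invisible to equivocation. If the key has vanishing rate and $Q$ is the ciphertext, then $\sum_i H(X_i|Q,X^{i-1})=o(n)$, just as in the classical case. Almost every symbol, taken alone, is essentially determined by the ciphertext and the past. But a single eavesdropper must make all of the guesses from one copy of $Q$. Each guess is a classical action that cannot be taken back, and it changes the state from which the later guesses are made.

\section{Problem Statement}

The source $X^n$ is i.i.d.\ on a finite alphabet $\cal X$. The key $\omega$ is uniform on $[2^{nR_0}]$ and independent of $X^n$. An $(R_0,n)$ code consists of states $\rho(x^n,\omega)$ of a finite-dimensional system $Q$, and a measurement of $Q$ for each $\omega$ with outcome $\hat X^n$. The states may be mixed, so the encoder may randomize.

The eavesdropper knows the code but not the key. She starts with $Q$ and any workspace she likes. For $i=1,\dots,n$, she applies an arbitrary quantum instrument to her memory, announces its classical outcome $Z_i\in\cal X$, and is then told $X_i$. As usual for quantum encryption, reliability is evaluated when the receiver gets $Q$, and secrecy when the eavesdropper gets it.

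The pair $(R_0,D)$ is \emph{achievable} if there are $(R_0,n)$ codes such that $\mathbf P(\hat X^n=X^n)\to1$ and
\[
\liminf_{n\to\infty}\ \inf_{\text{eavesdroppers}}\ \frac1n\sum_{i=1}^n\mathbf P(Z_i\ne X_i)\ \ge\ D .
\]
Let $\cal S$ be the closure of the set of achievable pairs. The infimum is over one strategy for the whole block, as in a repeated game. For classical ciphertexts it can be moved inside the sum, which gives the criterion of \cite{Cuff} with Hamming distortion.

We write $\log$ for the logarithm to base two, $h$ for binary entropy, and $d(\cdot\|\cdot)$ for binary divergence. For any positive semidefinite matrix or nonnegative number $Y$, we put $H(Y)=-\Tr Y\log Y$.

\section{Main Result}

Define
\[
\eta=\frac{2-\sqrt3}{4},\qquad
r(D)=\begin{cases}0,& D\le\eta,\\ d(D\|\eta),&\eta\le D\le 1/2.\end{cases}
\]
The constant is the smaller root of $\eta(1-\eta)=1/16$. Equivalently, $d(\frac12\|\eta)=1$.

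\begin{theorem}\label{thm:main}
For a source of fair bits,
\[
{\cal S}=\{(R_0,D):\ D\le 1/2,\ R_0\ge r(D)\}.
\]
Every interior point is achieved with zero decoding error and at most $2n$ qubits, in such a way that any eavesdropper has exponentially small probability of making $Dn$ or fewer errors.
\end{theorem}

\begin{theorem}\label{thm:large}
If $\max_x\mathbf P(X=x)\le2^{-m}$ for an integer $m\ge16$, then
\[
\Big(0,\ 1-\frac{4\log m}{m}\Big)\in{\cal S}.
\]
\end{theorem}

The table compares Theorem \ref{thm:main} with the classical optimum from \cite{Cuff}. Shannon's rate of one bit per symbol is needed only at $D=1/2$.
\begin{center}
\begin{tabular}{l|ccccc}
Distortion $D$ & $\eta$ & $0.1$ & $0.2$ & $0.4$ & $0.5$\\ \hline
Classical key rate & $0.134$ & $0.200$ & $0.400$ & $0.800$ & $1$\\
Quantum key rate & $0$ & $0.011$ & $0.138$ & $0.649$ & $1$
\end{tabular}
\end{center}

The constant $\eta$ has an intuitive explanation. Let one key bit pad one plaintext position, and put the choice of position in superposition. The eavesdropper errs at the padded position half of the time. If her error rate elsewhere is $y$, her errors form a classical record holding $d(\frac12\|y)$ bits about that position. She therefore loses that many bits of whatever was stored in the phases of the superposition. We store the next key there. Disclosure reveals one bit of key while her guesses erase $d(\frac12\|y)$ bits, so the cipher sustains itself when $y\le\eta$.

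\section{Converse}

Her best response is to hide the errors she cannot avoid among deliberate ones. She uses the pretty good measurement \cite{HW}, with the outcome flipped with probability $\eta$, implemented so that the coin flip is never recorded. The use of noise to make a measurement gentle also appears in \cite{AR}.

\subsection{A matrix inequality}

For $w\in\{\eta,1-\eta\}$ let $\lambda_w=(1-w)/w$. Define the affine function
\[
c(t)=-t\log\eta-(1-t)\log(1-\eta)=h(t)+d(t\|\eta).
\]

\begin{lemma}\label{lem:matrix}
If $A$ and $B$ are Hermitian matrices with $A\pm B\ge0$, then
\[
\sum_{w\in\{\eta,1-\eta\}} w\,H(A^2+\lambda_wB^2)\ \ge\ \tfrac12H\big((A+B)^2\big)+\tfrac12H\big((A-B)^2\big).
\]
\end{lemma}

\begin{IEEEproof}
We reduce to scalars using squared overlaps of eigenvectors, a device of Nussbaum and Szko\l a \cite{NS}.

Write $B=A^{1/2}KA^{1/2}$ with $K$ a Hermitian contraction. Replacing $A$ by $A\oplus0$ and $K$ by
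\[
\begin{pmatrix}K&\sqrt{1-K^2}\\ \sqrt{1-K^2}&-K\end{pmatrix}
\]
only adds zero eigenvalues, so we may assume $K^2=1$. By continuity we may also assume $A>0$. Work in a basis where $A={\rm diag}(a_i)$. The matrix $c_{ij}=|K_{ij}|^2$ is symmetric and doubly stochastic.

For positive diagonal matrices $U={\rm diag}(u_i)$ and $V={\rm diag}(v_j)$,
\begin{equation}\label{eq:gt}
\ln\det(U+KVK)\ \ge\ \sum_{i,j}c_{ij}\ln(u_i+v_j).
\end{equation}
Indeed, the Golden--Thompson inequality $\Tr e^{P+P'}\le\Tr e^Pe^{P'}$ for Hermitian $P,P'$ \cite{Bhatia} gives $\Tr e^{-t(U+KVK)}\le\sum c_{ij}e^{-t(u_i+v_j)}$. Now use $\ln x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$.

\emph{The left side.} For $s,\lambda>0$ we have
\[
s+A^2+\lambda B^2=A^{1/2}(sA^{-1}+A+\lambda KAK)A^{1/2}.
\]
So \eqref{eq:gt} gives
\[
\Tr\ln\Big(1+\frac{A^2+\lambda B^2}{s}\Big)\ge\sum c_{ij}\ln\Big(1+\frac{a_i^2+\lambda a_ia_j}{s}\Big).
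\]
Integrate using
\[
-t\ln t=\lim_{R\to\infty}\Big[\int_0^R\ln(1+t/s)\,ds-t(1+\ln R)\Big].
\]
The linear terms agree, because $\Tr(A^2+\lambda B^2)=\sum c_{ij}(a_i^2+\lambda a_ia_j)$. Hence
\begin{equation}\label{eq:left}
H(A^2+\lambda B^2)\ge\sum c_{ij}H(a_i^2+\lambda a_ia_j).
\end{equation}

\emph{The right side.} Put $Y=1+sA^{-1}$. Then $s+A\pm B=A^{1/2}(Y\pm K)A^{1/2}$, and
\[
(Y+K)Y^{-1}(Y-K)=(Y-1)+K(1-Y^{-1})K.
\]
Applying \eqref{eq:gt} to the last matrix yields
\begin{align*}
\sum_\pm\ln\det(s+A\pm B)&\ge\sum c_{ij}\ln\Big[a_ia_j\Big(1+\frac s{a_j}\Big)\Big(\frac s{a_i}+\frac s{s+a_j}\Big)\Big]\\
&=\sum c_{ij}\ln\big[s(s+a_i+a_j)\big].
\end{align*}
That is, $\sum_\pm\Tr\ln(1+(A\pm B)/s)\ge\sum c_{ij}\ln(1+(a_i+a_j)/s)$. Integrate using
\[
t^2\ln t^2=\lim_{R\to\infty}\Big[4\int_0^Rs\ln(1+t/s)\,ds-4Rt+t^2(1+2\ln R)\Big].
\]
The polynomial terms agree, because $\sum_\pm\Tr(A\pm B)^k=\sum c_{ij}(a_i+a_j)^k$ for $k=1,2$. Hence
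\begin{equation}\label{eq:right}
\sum_\pm H\big((A\pm B)^2\big)\le\sum c_{ij}H\big((a_i+a_j)^2\big).
\end{equation}

\emph{The scalar case.} By \eqref{eq:left}, \eqref{eq:right} and the symmetry of $c_{ij}$, it suffices to show that
\[
f(a,b)=\sum_ww\big[H(a^2+\lambda_wab)+H(b^2+\lambda_wab)\big]-H\big((a+b)^2\big)
\]
is nonnegative. Since $\sum_ww=\sum_ww\lambda_w=1$, the function $f$ is homogeneous of degree two. So take $a=(1+u)/2$ and $b=(1-u)/2$ with $0\le u\le1$, and let $\theta=1-2\eta$.

The four numbers $w(a^2+\lambda_wab)$ and $w(b^2+\lambda_wab)$ are the joint probabilities of two independent bits with biases $u$ and $\theta u$. The terms with $w=\eta$ are those where the bits differ. Therefore
\[
f=h\Big(\frac{1+u}2\Big)+h\Big(\frac{1+\theta u}2\Big)-c\Big(\frac{1-\theta u^2}2\Big).
\]
We have $c(1/2)=2$, because $\eta(1-\eta)=1/16$. Thus $f=\gamma u^2-g(u)-g(\theta u)$ for a constant $\gamma$, where
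\[
g(u)=1-h\Big(\frac{1+u}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}.
\]
It follows that $f/u^2$ is nonincreasing on $(0,1]$. At $u=1$ it equals $h(\eta)-c(\eta)=0$. So $f\ge0$.
\end{IEEEproof}

\subsection{The eavesdropper's strategy}

\begin{IEEEproof}[Proof of the converse in Theorem \ref{thm:main}]
Guessing at random shows that $D\le1/2$. Now fix a sequence of reliable codes. Data processing and Fano's inequality give
\begin{equation}\label{eq:fano}
H(X^n|Q)\le H(\omega)+H(X^n|Q,\omega)\le nR_0+o(n).
\end{equation}

Let $F_{i-1}$ be the eavesdropper's memory before step $i$, with $F_0=Q$. Let $\rho_x$ be its subnormalized state on the event $X_i=x$. Put $\rho=\rho_0+\rho_1$, and work on the support of $\rho$. Define
\[
T_x=\rho^{-1/2}\rho_x\rho^{-1/2},\qquad \Lambda_z=(1-\eta)T_z+\eta T_{1-z}.
\]
She obtains $Z_i$ from the instrument with Kraus operators $\Lambda_0^{1/2}$ and $\Lambda_1^{1/2}$. Her new memory $F_i$ consists of the measured system, $Z_i$ and $X_i$. Write $D_i=\mathbf P(Z_i\ne X_i)$.

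We first claim that
\begin{equation}\label{eq:joint}
H(X_{i+1}^n,F_i)\le H(X_i^n,F_{i-1})+h(D_i).
\end{equation}
For any state $\tau$, the matrices $\Lambda_z^{1/2}\tau\Lambda_z^{1/2}$ have the same spectra as the matrices $\tau^{1/2}\Lambda_z\tau^{1/2}$, which sum to $\tau$. By concavity, the average entropy of the measured system given the outcome is at most $H(\tau)$, an inequality of Lindblad \cite{Lindblad}. Apply it conditionally on $X_i^n$, and use $H(Z_i|X_i^n)\le h(D_i)$. This proves \eqref{eq:joint}.

We next claim that
\begin{equation}\label{eq:marg}
H(F_i)\ge H(F_{i-1})+c(D_i).
\end{equation}
Let $W$ be the $2\times2$ block matrix with blocks $W_{xy}=T_x^{1/2}\rho^{1/2}T_y^{1/2}$. It is the image of $\rho^{1/2}$ under the isometry $\sum_x\ket x\otimes T_x^{1/2}$. Let $A$ and $B$ be its diagonal and off-diagonal parts. Then $A+B=W$, and $A-B$ is unitarily equivalent to $W$. So $A\pm B\ge0$ and $H((A\pm B)^2)=H(\rho)$.

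The state of $F_i$ is the direct sum over $(x,z)$ of the matrices $\Lambda_z^{1/2}\rho_x\Lambda_z^{1/2}$. Since $\rho_x=\rho^{1/2}T_x\rho^{1/2}$, each has the same spectrum as
\[
T_x^{1/2}\rho^{1/2}\Lambda_z\rho^{1/2}T_x^{1/2}=(1-\eta)W_{xz}W_{zx}+\eta\,W_{x,1-z}W_{1-z,x}.
\]
The two blocks with $z=x$ form $(1-\eta)A^2+\eta B^2$, of trace $1-D_i$. The other two form $\eta A^2+(1-\eta)B^2$, of trace $D_i$. Using $H(wY)=wH(Y)-\Tr(wY)\log w$, we obtain
\[
H(F_i)=c(D_i)+\sum_wwH(A^2+\lambda_wB^2).
\]
Lemma \ref{lem:matrix} now gives \eqref{eq:marg}.

Subtracting \eqref{eq:marg} from \eqref{eq:joint} gives
\[
H(X_{i+1}^n|F_i)\le H(X_i^n|F_{i-1})-d(D_i\|\eta).
\]
Sum over $i$, and apply \eqref{eq:fano} and convexity:
\[
d\Big(\frac1n\sum_iD_i\,\Big\|\,\eta\Big)\le R_0+o(1).
\]
Since $d(\cdot\|\eta)$ increases on $[\eta,1]$, every achievable pair satisfies $R_0\ge r(D)$.
\end{IEEEproof}

\section{Achievability}

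A single chain of recycled keys would fail. The eavesdropper could stop measuring for a short time, learn the current key without disturbing anything, and decode from then on. We therefore run many chains on different time scales, and show that a good eavesdropper must somewhere leave almost all of them intact. This use of many scales is in the spirit of depth-robust graphs \cite{EGS}.

\subsection{The cipher}

We describe the cipher for uniform symbols in $\G=\{0,1\}^m$, so that it serves for both theorems. For a string $e$, let $|e|$ denote its \emph{density}, the fraction of nonzero entries.

Fix $D$, a number $\eps>0$, integers $J\ge2$, $S$ and $M$, and a rational $\beta\in(0,1/2]$. Put $B=\lceil J/\eps\rceil$. The block length is $n=MLJ^S$, where $\beta L$ is an integer and $L\to\infty$. Constants may depend on every parameter except $L$. Other block lengths are handled by sending $O(1)$ symbols in the clear.

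\emph{Windows.} Divide the positions into \emph{cells} of $M$ consecutive positions. For $0\le s\le S$, divide the block into $J^s$ equal intervals, the \emph{windows} of level $s$. Each has $N_s=LJ^{S-s}$ cells. The windows form a $J$-ary tree, with siblings ordered by time. Each window $w$ of level $s\ge1$ has an index $a_w\in\{0,1\}^{\ell_s}$ and a window key $\kappa_w\in\{0,1\}^{k_s}$, where $\ell_s\le k_s$.

\emph{Flags.} A codebook for level $s$ maps $a_w$ to a word in ${\cal T}_s^{N_s}$, with one letter for each cell of $w$. In each cell, the letters of levels $1,\dots,s$ determine the \emph{flag} of level $s$. A flag is a position in the cell together with a label in $\G$. The alphabets ${\cal T}_s$ and the rule will be specified later.

\emph{Pads.} Let $k_s=\lfloor\log\binom{N_s}{\beta N_s}\rfloor$. Map $\kappa_w$ injectively to a binary word of length $N_s$ and weight $\beta N_s$. This gives a \emph{pad bit} to each level-$s$ flag in $w$. Since $\binom{N}{\beta N}\ge2^{Nh(\beta)}/(N+1)$, a uniform window key satisfies
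\begin{equation}\label{eq:dom}
\text{law of the pad bits}\ \le\ 2(n+1)\,{\rm Bern}(\beta)^{\otimes N_s}.
\end{equation}
The pad $P_i(\kappa,a)$ is the sum of the labels of all flags at position $i$ whose pad bit is $1$. It depends only on the indices and keys of windows containing $i$.

\emph{Encoder.} For each window $w$ of level $s\ge1$, the encoder draws a uniform phase string $\phi_w\in\{0,1\}^{\ell_s}$. If $w$ is a first child, $\kappa_w$ consists of $k_s$ unused bits of $\omega$. Otherwise it consists of the phase string of the preceding sibling and $k_s-\ell_s$ unused bits of $\omega$. The ciphertext is
\[
\ket{\Psi(\omega,\phi,x^n)}\ \propto\ \sum_a(-1)^{a\cdot\phi}\bigotimes_w\ket{a_w}_{A_w}\bigotimes_{i=1}^n\ket{x_i\oplus P_i(\kappa,a)}_{C_i}.
\]
The key rate is
\begin{equation}\label{eq:rate}
\frac1M\sum_{s=1}^S\frac{k_s-\ell_s+\ell_s/J}{N_s}.
\end{equation}

\emph{Decoder.} For $i=1,\dots,n$, the decoder does the following.
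\begin{enumerate}
\item Add $P_i$ to $C_i$ coherently, with the registers $A_w$, $w\ni i$, as controls.
\item Measure $C_i$ in the computational basis, obtaining $x_i$.
\item For each window $w$ ending at $i$, measure $A_w$ in the Hadamard basis, obtaining $\phi_w$.
\end{enumerate}
Each window key is known by the time its window begins. Once the pads in $w$ have been removed, $A_w$ is in the Hadamard basis state labeled $\phi_w$. By induction, every outcome is correct with certainty.

\subsection{A criterion for secrecy}

We reduce secrecy to two classical conditions. Let $u$ be a window of level $s$, and fix the indices $a_1,\dots,a_s$ of its ancestors and itself. For ${\cal H}\subseteq[s]$, give independent ${\rm Bern}(\beta)$ pad bits to the flags in $u$ whose levels lie in $\cal H$. Let $P_i^{\cal H}$ be the pad that they contribute at position $i$.

An \emph{$\cal H$-blind play} on $u$ is a random string $E_i=V_i\oplus P_i^{\cal H}$, $i\in u$, with the following property. For every $i$, the pad bits at positions $\ge i$ are independent of the collection formed by $(V_j)_{j\le i}$ and the earlier pad bits.

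\begin{lemma}\label{lem:secure}
Suppose there are constants $\Gamma$ and $c_0>0$ such that the following hold for all large $L$ and all ${\cal G}\subseteq[S]$ with $|{\cal G}|\ge S-B$.

(a) For each window $u$ of level $s\in\cal G$, there are sets $\Theta(e,a_1^{s-1})$ of at most $\Gamma$ indices such that, for all $a_1^s$ and every $({\cal G}\cap[s])$-blind play on $u$,
\[
\mathbf P\big(|E|\le D+\eps,\ a_s\notin\Theta(E,a_1^{s-1})\big)\le2^{-c_0L}.
\]

(b) For each window of level $S$, if $a_1,\dots,a_S$ are independent and uniform and $E$ is a $\cal G$-blind play given these indices, then $\mathbf P(|E|\le D)\le2^{-c_0L}$.

Then, for large $L$, every eavesdropper has $\mathbf P(|Z^n\oplus X^n|\le D)\le2^{-c_0L/2}$.
\end{lemma}

\begin{IEEEproof}
\emph{Choosing a path.} Suppose the error string has density at most $D$. Start from the root $w_0$, and let $w_s$ be a child of $w_{s-1}$ with the smallest error density. Densities do not increase along this path. If some child of $w_{s-1}$ has density above $D+\eps$, then the density falls by more than $\eps/J$ from $w_{s-1}$ to $w_s$. This can happen at no more than $B$ levels.

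So for some path and some $\cal G$ with $|{\cal G}|\ge S-B$, the following event $\cal E$ occurs:
\begin{itemize}
\item $w_S$ has error density at most $D$;
\item for each $s\in\cal G$, all earlier siblings of $w_s$ have error density at most $D+\eps$.
\end{itemize}
The number of choices of path and $\cal G$ is constant. Fix one. We bound $\mathbf P({\cal E})$.

\emph{An entangled version of the game.} This step adapts an idea from quantum key distribution \cite{BBM}. For fixed $\omega$, the decoder distinguishes the vectors $\Psi(\omega,\phi,x^n)$ perfectly, and their number equals the dimension of $Q$. They therefore form a real orthonormal basis, and the decoder measures in this basis.

Give the eavesdropper half of a maximally entangled state, and let a referee run the decoder on the other half. The outcome $(\phi,X^n)$ is uniform and leaves her half in the state $\Psi(\omega,\phi,X^n)$, as in the real system. The two parties act on different systems. So the referee may perform decoding step $i$ just after $Z_i$ is announced, and then disclose $X_i$. From now on $A_w$ and $C_i$ denote the referee's registers.

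Stop the game as soon as the last symbol of $w_S$ is disclosed. Then $A_{w_1},\dots,A_{w_S}$ are used only as controls. We may measure them in the computational basis at the start, obtaining independent uniform indices.

\emph{Hybrid games.} List in time order the earlier siblings $u_1,\dots,u_K$ of the windows $w_s$ with $s\in\cal G$. Note that $K\le SJ$. In game $j$, the referee replaces the outcomes $\phi_{u_1},\dots,\phi_{u_j}$ by independent uniform strings. Let $p_j$ be the probability of $\cal E$ in game $j$, and put $\delta=(2n+2)^S2^{-c_0L}$. We claim that
\begin{equation}\label{eq:hybrid}
p_{j-1}\le(\Gamma+1)(p_j+\delta),\qquad p_K\le\delta.
\end{equation}

Let $u=u_j$ have level $s$, and put ${\cal H}={\cal G}\cap[s]$. Consider game $j-1$ just before the Hadamard measurement of $A_u$. Let $\xi$ be the classical record so far, and let $\sigma_\xi$ be the corresponding subnormalized state of all quantum systems. The record determines the error string $E$ on $u$ and the list $\Theta_\xi=\Theta(E,a_1^{s-1})$. Let $\Pi_a$ project $A_u$ onto $\ket a$, and put $\Pi_\xi^\perp=\sum_{a\notin\Theta_\xi}\Pi_a$.

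Suppose that we measured $A_u$ in the computational basis at this moment. It has been used only as a control, so we could equally measure it at the start. Then all flags in $u$ of levels at most $s$ are classical. Adding $P_i^{\cal H}$ before measuring $C_i$ is then the same as adding it to the outcome. Write $X_i=Y_i\oplus P_i^{\cal H}$ and $V_i=Z_i\oplus Y_i$. Nothing up to the production of $V_i$ uses the pad bits of levels in $\cal H$ at positions $\ge i$.

Moreover, the keys of $u$ and of the windows $w_t$ with $t\in\cal H$, $t<s$, are independent and uniform. This is because their preceding siblings, when they exist, are among $u_1,\dots,u_{j-1}$. These keys affect the game only through their pad bits. If those bits were i.i.d.\ ${\rm Bern}(\beta)$, then $E$ would be an $\cal H$-blind play. So \eqref{eq:dom} and condition (a) give
\begin{equation}\label{eq:tail}
\sum_{\xi:\,|E|\le D+\eps}\Tr\Pi_\xi^\perp\sigma_\xi\le\delta .
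\end{equation}

We now use the fact that a short superposition behaves almost like a mixture, as in \cite{BF}. The projections $\Pi_a$ for $a\in\Theta_\xi$, together with $\Pi_\xi^\perp$, sum to the identity, and there are at most $\Gamma+1$ of them. By the Cauchy--Schwarz inequality,
\[
\sigma_\xi\le(\Gamma+1)\Big(\sum_{\text{all }a}\Pi_a\sigma_\xi\Pi_a+\Pi_\xi^\perp\sigma_\xi\Pi_\xi^\perp\Big).
\]
Run the rest of game $j-1$ on both sides, and sum over the records with $|E|\le D+\eps$. No other record contributes to $\cal E$. On the first term, the Hadamard measurement of $A_u$ gives a uniform outcome independent of everything else, and $A_u$ is never used again. This is game $j$. The second term contributes at most $\delta$ by \eqref{eq:tail}. This proves the first part of \eqref{eq:hybrid}.

In game $K$, the keys of all $w_s$ with $s\in\cal G$ are independent and uniform. The same reduction to a blind play, now on $w_S$ and with condition (b), gives $p_K\le\delta$. Hence $p_0\le(K+1)(\Gamma+1)^K\delta$. Since $n=O(L)$, the lemma follows.
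\end{IEEEproof}

The lists in condition (a) come from a standard argument for list decoding. A \emph{test} is a subset of ${\cal T}^N$, and a word \emph{passes} if it lies in that subset.

\begin{lemma}\label{lem:list}
Suppose a uniform word passes each of at most $2^{CN}$ tests with probability at most $2^{-(\alpha+\gamma)N}$, where $\gamma>0$. Draw at most $2^{\alpha N}$ codewords independently and uniformly. With probability at least $1-2^{-N}$, no test is passed by the codewords of $\Gamma=\lceil(C+1)/\gamma\rceil$ different indices.
\end{lemma}

\begin{IEEEproof}
By the union bound, the failure probability is at most $2^{CN}2^{\alpha N\Gamma}2^{-(\alpha+\gamma)N\Gamma}\le2^{-N}$.
\end{IEEEproof}

\subsection{Fair bits}

\begin{IEEEproof}[Proof of achievability in Theorem \ref{thm:main}]
Fix $0<D<1/2$ and $\eps>0$ with $D+2\eps<1/2$. Take $m=1$, $\beta=1/2$, $J=\lceil1/\eps\rceil$, and
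\[
S=B+1+\Big\lfloor\frac{DM}{1/2-\eps}\Big\rfloor .
\]
For large $M$ we have $S\le M$. Let ${\cal T}_s=[M-s+1]$. The letter of level $s$ selects one of the positions of the cell that are not flagged by levels $1,\dots,s-1$. Every label is $1$. Define
\begin{align*}
y_s&=\max\Big\{\eps,\ \frac{M(D+\eps)-(s-1-B)(1/2-\eps)}{M-s+1}\Big\},\\
\alpha_s&=\min\Big\{1,\ \big(d(\tfrac12-\eps\,\|\,y_s)-\eps\big)^+\Big\},
\end{align*}
and put $\ell_s=\min\{k_s,\lfloor\alpha_sN_s\rfloor\}$. For large $M$, every $y_s$ is less than $1/2-\eps$.

\emph{Codebooks.} Each binary array $e'$ indexed by $[N_s]\times{\cal T}_s$ with density at most $y_s$ defines a test. A word passes if it selects a one of $e'$ in at least $(1/2-\eps)N_s$ cells. Hoeffding's inequality for independent, not necessarily identical, bits \cite{Hoeffding} bounds the passing probability of a uniform word by $2^{-N_sd(1/2-\eps\|y_s)}$. If $\alpha_s>0$, Lemma \ref{lem:list} gives a codebook in which each test is passed by a bounded number of indices. If $\alpha_s=0$, there is only one index.

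\emph{Condition (a).} No position carries two flags. So in a blind play, the errors at the flags of levels in ${\cal H}={\cal G}\cap[s]$ are independent fair bits. Except with probability $S\exp(-2\eps^2N_s)$, each level in $\cal H$ has at least $(1/2-\eps)N_s$ errors at its flags.

Suppose this holds and $|E|\le D+\eps$. Let $e'$ be the restriction of $E$ to the positions not flagged by levels $1,\dots,s-1$. It is determined by $E$ and $a_1^{s-1}$. At least $s-1-B$ of those levels lie in $\cal H$, so $|e'|\le y_s$. Also, the codeword of $a_s$ passes the test $e'$. We therefore take $\Theta$ to be the set of indices passing $e'$ when $|e'|\le y_s$, and the empty set otherwise.

\emph{Condition (b).} By the same estimate, except with exponentially small probability, a $\cal G$-blind play on a window of level $S$ has at least $(S-B)(1/2-\eps)L>DML$ errors.

Lemma \ref{lem:secure} now shows that distortion $D$ is forced. The ciphertext has at most $n(1+S/M)\le2n$ qubits.

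\emph{Key rate.} As $L\to\infty$, the limit of \eqref{eq:rate} is at most $1/J+\frac1M\sum_s(1-\alpha_s)$. Let $M\to\infty$ and then $\eps\to0$. By bounded convergence, this bound tends to
\[
\int_0^{2D}\Big(1-d\big(\tfrac12\,\|\,y(t)\big)\Big)^+dt,\qquad y(t)=\frac{D-t/2}{1-t}.
\]
The function $y$ decreases from $D$ to $0$, and the integrand is positive exactly when $y(t)>\eta$. So the integral is zero if $D\le\eta$.

Otherwise define $t^*$ by $y(t^*)=\eta$. Direct differentiation gives
\[
\frac{d}{dt}\big[2t+(1-t)h(y(t))\big]=1-d\big(\tfrac12\,\|\,y(t)\big).
\]
Hence the integral equals $2t^*+(1-t^*)h(\eta)-h(D)$. Now $D=t^*/2+(1-t^*)\eta$, and $c$ is affine with $c(1/2)=2$ and $c(\eta)=h(\eta)$. The integral is therefore $c(D)-h(D)=d(D\|\eta)$.
\end{IEEEproof}

\section{Large Alphabets}

With a large alphabet, one wrong guess can record an entire label. The cipher can then use rare pads, which cost little key.

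\begin{IEEEproof}[Proof of Theorem \ref{thm:large}]
Let $q=2^m$. A distribution whose probabilities are at most $1/q$ is a mixture of uniform distributions on sets of size $q$. The encoder draws such a set for each symbol from its conditional law, and sends the sets in the clear. The ranks of the symbols within their sets are uniform and independent of the sets. So we may assume that the source is uniform on $\G$.

Let $\sigma=4(\log m)/m$, $D=1-\sigma$ and $\beta=2/m$. Choose $\eps>0$ so small that
\begin{equation}\label{eq:margin}
\mu:=\Big[\frac{\sigma-\eps}2\Big(1-\frac1q\Big)-\frac1{\sqrt q}\Big]\log{\rm e}-\eps\ >\ h(\beta).
\end{equation}
This is possible for $m\ge16$. Indeed, at $\eps=0$ we have $m\mu\ge2.88\log m-0.1$, whereas $mh(\beta)\le2\log m+0.89$.

Take any $J\ge2$, and set $M=B$, $S=B(1+m^2)$ and $\ell_s=k_s$. The key rate \eqref{eq:rate} is at most $(1+m^2)/J$, which can be made arbitrarily small. Let ${\cal T}_s=[M]\times\G$, so that a letter names the position and label of its flag. Flags of different levels may now share a position. Draw all codewords independently and uniformly.

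\emph{Condition (a).} For $e,v\in\G$ define
\[
\lambda(e,v)=\begin{cases}1/2,&e=0,\ v\ne0,\\ \sqrt q,&e=v\ne0,\\ 1,&\text{otherwise.}\end{cases}
\]
Each error string on a level-$s$ window with density at most $D+\eps$ defines a test. The \emph{score} of a flag is $\log\lambda(e,v)$, where $v$ is its label and $e$ is the error at its position. A word passes if the scores of its flags sum to at least $-\eps N_s$.

In a cell where a fraction $z$ of the errors are zero, a uniform flag has
\[
\mathbf E\lambda\le1-\frac z2\Big(1-\frac1q\Big)+\frac1{\sqrt q}.
\]
The average of $z$ over cells is at least $\sigma-\eps$. By Markov's inequality for the product of the $\lambda$'s, a uniform word passes with probability at most $2^{-\mu N_s}$. Since $\ell_s\le h(\beta)N_s$, inequality \eqref{eq:margin} and Lemma \ref{lem:list} show that, with probability tending to one, each test is passed by a bounded number of indices. These indices form $\Theta$.

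It remains to check that the true codeword passes. In a blind play, the error at a level-$s$ flag with label $v\ne0$ is $V'\oplus bv$. Here $b\sim{\rm Bern}(\beta)$ is independent of $V'$ and the past. The conditional mean of the score is
\[
\begin{cases}\beta m/2-(1-\beta),&V'=0,\\ (1-\beta)m/2-\beta,&V'=v,\\ 0,&\text{otherwise.}\end{cases}
\]
All three values are nonnegative, and flags with $v=0$ have score zero. By Azuma's inequality, the total score is below $-\eps N_s$ with exponentially small probability.

\emph{Condition (b).} Given the flags, let $\pi_i$ be the largest probability of any value of $P_i^{\cal G}$. For a nontrivial character $\chi$ of $\G$, the corresponding Fourier coefficient of this pad is
\[
\prod\big(1-\beta+\beta\chi(v)\big)\ge0,
\]
where the product runs over the labels $v$ of the flags at $i$ with levels in $\cal G$. Its mean over uniform flags is $(1-\beta/M)^{|{\cal G}|}\le\exp(-2m)\le1/q$. Fourier inversion gives $\mathbf E\pi_i\le2/q<\sigma/4$.

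For fixed indices and random codebooks, the flags in the $L$ cells of a level-$S$ window are independent and uniform. By Hoeffding's inequality, the average of $\pi_i$ over the window exceeds $\sigma/2$ with exponentially small probability. Now apply Markov's inequality to the fraction of index tuples for which this happens. With probability tending to one over the codebooks, that fraction is exponentially small for every window and every $\cal G$. Fix codebooks that have this property and also satisfy condition (a).

In a blind play, the conditional probability of $E_i=0$ given the past is at most $\pi_i$. If the $\pi_i$ average at most $\sigma/2$, Azuma's inequality makes the event $|E|\le1-\sigma$ exponentially unlikely. This proves (b), and Lemma \ref{lem:secure} completes the proof.
\end{IEEEproof}

\section{Biased Bits with Hamming Distortion}

Consider finally the Bernoulli-$p$ source, $p<1/2$, which is the example of \cite{Cuff}. With a classical ciphertext, distortion $D\le p$ costs key rate $2D$. The optimal classical scheme reveals some of the zeros, so that the remaining bits are fair, and pads as many of those as the key allows.

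The same first step combines with our cipher. The encoder marks every one, and marks each zero independently with probability $p/(1-p)$. It sends the marks in the clear. There are $(2p+o(1))n$ marked bits with high probability, and given the marks they are independent and fair. Applying Theorem \ref{thm:main} to them shows that distortion $D\le p$ is forced at key rate
\[
2p\;r\Big(\frac D{2p}\Big).
\]
By convexity of $r$, this is strictly less than $2D$ for all $0<D<p$. At vanishing key rate the eavesdropper suffers distortion at least $2\eta p$, about $13.4\%$ of what a one-time pad would impose. We do not claim that this scheme is optimal when $p<1/2$. The exact region for general sources and distortion functions remains open, as do the shortest possible ciphertext and efficient constructions.

\end{document}
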